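\documentclass[twocolumn,10pt,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact solution for integrable turbulence growing at any rate in a basin of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of growing integrable turbulence for the focusing one-dimensional nonlinear Schr\"odinger equation in a periodic basin, with the pumping coefficient kept at a fixed fraction $\mu$ of the average intensity. No restriction is placed on $\mu$ or on the basin length $L$. We prove that a generic grown-up wavefield splits into finitely many solitons and a lower background, and that the solitons are given by the zeros of one conserved function. For small initial noise this function is an explicit polynomial, built from one Landau--Zener matrix per Fourier harmonic. When the pumping is slow, the random phases drop out and the harmonics merge in pairs into solitons. We find their amplitudes for an arbitrary spectrum and their velocities for a single-humped one: a symmetric spectrum gives a bound state, while a skewed spectrum leaves unequal velocities. In wide basins, the mean share of solitons in the wave action is a universal function of $\mu$, and for small $\mu$ their amplitudes obey a Planck-like law with an exponential tail.
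\end{abstract}

\maketitle

\section{Introduction}

Random waves governed by an integrable equation form \textit{integrable turbulence}~\cite{zakharov2009}. Such waves remember how they were prepared, and at strong nonlinearity they are naturally described as a soliton gas~\cite{review}. The standard model is the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE),
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+|\psi|^2\psi=0,
\end{equation}
which is solved by the inverse scattering transform (IST)~\cite{ZS}.

One way to prepare this turbulence is to amplify small noise with a linear pumping term~\cite{AZ}. Agafontsev, Gelash, Mullyadzhanov and Zakharov~\cite{AGMZ} simulated such growth with a constant pumping coefficient $p_0$. For $p_0\ll(2\pi/L)^2$, where $L$ is the basin length, they found a universal adiabatic regime leading to a bound-state soliton gas that depends only on the noise spectrum. Outside this regime, they saw more widely distributed amplitudes. These results are numerical, and they do not say which gas grows from a given spectrum.

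Amplified soliton gases have since been observed in a fiber loop, where the measured spectra were not explained by existing kinetic theories~\cite{Fache}. The closest theoretical work is that of Koch, Caux and Bastianello~\cite{KCB}, who treat a slow increase of nonlinearity, equivalent to pumping, by generalized hydrodynamics. Their approach assumes an infinite system, local equilibrium and a maximum-entropy ansatz, so it describes neither a finite rate nor a finite basin.

In the present paper, we show that the growth problem can be solved exactly if the ratio of the pumping term to the nonlinear term is held fixed. We obtain the amplitude, position and velocity of every grown-up soliton, for any value of this ratio and any basin length. The adiabatic regime and the deviations from it then follow as two limits of one formula, with no averaging or kinetic hypothesis.

Several known ideas are used. Our pumping varies inversely with time, a case related to Eq.~(\ref{nls}) by the lens transformation~\cite{Talanov} and having a Lax pair with variable spectral parameter~\cite{BZM}. That transformation turns periodic noise into a sum of Dirac masses. The evolution near such singular data, which corresponds to our early stage, was constructed by Banica and Vega~\cite{BV}; there each mass produces a finite rotation of a frame, as it does below. The resulting matrix product is the SU(2) nonlinear Fourier series~\cite{Tsai,AMT}. For the late stage, we adapt the contour deformation developed for decaying wavefields~\cite{DZ,BJM} to periodic scattering data with infinitely many poles.

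Section~\ref{sec:problem} formulates the problem and introduces its conserved quantities. Section~\ref{sec:grown} describes the grown-up wavefield. Sections~\ref{sec:adiabatic} and~\ref{sec:wide} treat the adiabatic regime and the deviations from it, and Section~\ref{sec:concl} concludes. The IST analysis and one longer estimate are given in the Appendixes.

\section{Growing of integrable turbulence}
\label{sec:problem}

\subsection{Formulation of the problem}

We consider $L$-periodic solutions of
\begin{equation}\label{pumped}
i\psi_t+\psi_{xx}+|\psi|^2\psi=ip\psi,\qquad p=\mu\mathcal N,
\end{equation}
where $\mathcal N=\overline{|\psi|^2}$ is the spatially averaged intensity. The constant $\mu>0$ is the ratio of the nonlinear time $1/\mathcal N$ to the pumping time $1/p$. Since $d\mathcal N/dt=2\mu\mathcal N^2$, we can choose the origin of time so that
\begin{equation}\label{schedule}
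\mathcal N=\frac{\nu}{\tau},\quad p=\frac1{2\tau},\quad \tau=-t>0,\quad \nu=\frac1{2\mu}.
\end{equation}
Turning off the pumping at a large intensity thus means stopping at a small $\tau$.

The growth starts at $\tau_0=\nu/A_0^2$ from the noise
\begin{equation}\label{noise}
\psi=A_0\sum_{n=1}^K\sqrt{f_n}\,e^{ik_nx+i\phi_n},\qquad \sum_n f_n=1.
\end{equation}
Here $k_n$ are consecutive multiples of $\Delta k=2\pi/L$, all $f_n$ are positive, and the phases $\phi_n$ are independent and uniform. Angular brackets will denote averaging over them. This is the noise of~\cite{AGMZ}, cut off at an arbitrary number $K$ of harmonics. The usual energy estimate keeps the solution smooth for all $t<0$.

\subsection{Invariants of the growth stage}

Equations~(\ref{pumped})--(\ref{schedule}) are the compatibility condition of the system
\begin{align}
\Phi_x&=(-i\lambda\sigma_3+\mathbf Q)\Phi,\label{laxx}\\
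\Phi_t&=[-2i\lambda^2\sigma_3+2\lambda\mathbf Q+i\sigma_3(\mathbf Q_x-\mathbf Q^2)]\Phi,\label{laxt}
\end{align}
where $\sigma_3=\mathrm{diag}(1,-1)$,
\[
\mathbf Q=\frac1{\sqrt2}\begin{pmatrix}0&\psi\\-\psi^*&0\end{pmatrix},\qquad \lambda=\frac{x+\zeta}{4\tau},
\]
and $\zeta$ is a complex constant. Indeed, a variable $\lambda$ adds two terms to the usual calculation. The first is proportional to $\lambda_t-4\lambda\lambda_x$ and vanishes. The second is the pumping, with $p=2\lambda_x$.

We pose the scattering problem~(\ref{laxx}) on the whole line, although $\psi$ is periodic. Let $\Theta=(x+\zeta)^2/8\tau$, and let $\mathbf e_{1,2}$ be the unit vectors. For $\mathrm{Im}\,\zeta\ge0$ there are solutions $\Phi^-=e^{-i\Theta}\mathbf g$ and $\Phi^+=e^{i\Theta}\mathbf h$ with
\[
|x|^{i\nu}\mathbf g\to\mathbf e_1\ (x\to-\infty),\quad
|x|^{-i\nu}\mathbf h\to\mathbf e_2\ (x\to+\infty).
\]
We write $F^\sharp(\zeta)=F(\zeta^*)^*$ and $\mathbf J(v_1,v_2)^{\rm T}=(-v_2,v_1)^{\rm T}$, and put $\tilde{\mathbf g}=\mathbf J\mathbf g^\sharp$ and $\tilde{\mathbf h}=-\mathbf J\mathbf h^\sharp$. The scattering coefficients are defined for real $\zeta$ by
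\begin{equation}\label{ab}
\mathbf g=a\,\tilde{\mathbf h}+b\,e^{2i\Theta}\mathbf h,\qquad |a|^2+|b|^2=1.
\end{equation}

Appendix~\ref{app:direct} shows that $a$ and $b$ are independent of time, entire in $\zeta$ and $L$-periodic. They replace the invariants of the 1D-NLSE, which the pumping destroys. As a function of
\[
z=e^{i\Delta k\,\zeta},
\]
the coefficient $a$ is analytic, satisfies $|a|\le1$ in the unit disk, and equals $e^{-\pi\nu}$ at $z=0$. In particular, it has finitely many zeros $z_j$ in the disk. We denote their preimages by $\zeta_j=\xi_j+i\eta_j$.

\section{Grown-up turbulence}
\label{sec:grown}

\subsection{Solitonic content}

Our main result, proved in Appendix~\ref{app:late}, holds for all $\mu$, $L$ and $A_0$.

\textit{Suppose that $a$ has no zeros on $|z|=1$, and that its zeros in $|z|<1$ are simple and have different arguments. Then, as $\mathcal N\to\infty$, uniformly in $x$,}
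\begin{equation}\label{resolution}
\psi=\sum_j\frac{\chi_j\,e^{i\vartheta_j}}{\cosh[\chi_j(x+\xi_j-V_jt)/\sqrt2]}+O(\sqrt{\mathcal N}),
\end{equation}
\textit{where the sum includes the periodic images, and}
\begin{gather}
\chi_j=\frac{L\mathcal N}{2\sqrt2}\,m_j,\qquad m_j=\frac{2\mu}{\pi}\ln\frac1{|z_j|},\label{mass}\\
V_j=-\frac2{\eta_j}\big[\ln|b(\zeta_j)|+\Delta_j\big].\label{velocity}
\end{gather}
The phases are $\vartheta_j=\mathrm{const}+[\eta_j^2-(x+\xi_j)^2]/4\tau$. The constant $\Delta_j$ collects the shifts caused by the background and by the other solitons,
\begin{align}
\Delta_j={}&\frac{\eta_j}{\pi}\int\frac{\mathrm{sgn}(\xi_j-\xi)\ln|a(\xi)|}{(\xi-\xi_j)^2+\eta_j^2}\,d\xi\nonumber\\
&+\sum_{l\ne j}\mathrm{sgn}(\xi_j-\xi_l)\ln\left|\frac{\zeta_j-\zeta_l}{\zeta_j-\zeta_l^*}\right|,\label{shift}
\end{align}
with the sum taken over all zeros in $\mathrm{Im}\,\zeta>0$. If several zeros share an argument, the corresponding terms of Eq.~(\ref{resolution}) are replaced by a multi-soliton solution with the same $\chi_j$.

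A soliton of amplitude $\chi$ carries the wave action $2\sqrt2\chi$, so $m_j$ is the share of the $j$th soliton in the total wave action. The amplitudes grow as $\mathcal N$ while the velocities stay finite. Hence $V_j/\chi_j\to0$, and in this relative sense the solitons approach a bound state at \textit{every} pumping rate. The fourth-order moment of a realization follows from Eq.~(\ref{resolution}),
\begin{equation}\label{kurt}
\kappa_4=\frac{\overline{|\psi|^4}}{\mathcal N^2}=\frac{L^2\mathcal N}{12}\sum_jm_j^3+O(\sqrt{\mathcal N}).
\end{equation}
From here on, sums over solitons refer to one period.

\subsection{Limit of small initial noise}

Since $a$ and $b$ are conserved, we may compute them at $\tau_0$. For small $A_0$, the system~(\ref{laxx}) resonates with each harmonic at a separate place, where $2\lambda+k_n=0$, and each resonance is a Landau--Zener transition. Appendix~\ref{app:noise} shows that, up to an error vanishing as $A_0\to0$ uniformly in the phases and locally uniformly in $\zeta$,
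\begin{equation}\label{product}
\begin{pmatrix}a\\ e^{-ik_1\zeta}\,b\end{pmatrix}=\mathbf R_1\mathbf Z\,\mathbf R_2\mathbf Z\cdots\mathbf Z\,\mathbf R_K\,\mathbf e_1,
\end{equation}
where $\mathbf Z=\mathrm{diag}(1,z)$ and
\begin{gather}
\mathbf R_n=\begin{pmatrix}c_n&s_ne^{i\beta_n}\\-s_ne^{-i\beta_n}&c_n\end{pmatrix},\nonumber\\
c_n=e^{-\pi\nu f_n},\qquad s_n=\sqrt{1-c_n^2}.\label{rot}
\end{gather}
The phases $\beta_n$ differ from $\phi_n$ by non-random shifts, so they too are independent and uniform. Below we work in this limit.

Thus \textit{the grown-up solitons are the zeros, in the unit disk, of an explicit polynomial of degree $K-1$.} For example, two equal harmonics give $a=c_1^2-s_1^2e^{i(\beta_1-\beta_2)}z$, and a soliton grows exactly when $\mu<\pi/(2\ln2)$.

For $K\ge3$, the zeros are simple and lie off the unit circle with probability one. To see this, write $a=c_1A+s_1e^{i\beta_1}zB$, where the polynomials $A$ and $zB$ are coprime and independent of $\beta_1$. A multiple zero must be one of the finitely many critical points of $zB/A$. A zero on the circle must solve $|A|=s_1$, which has finitely many solutions because $|A|$ is not constant there. Each such point is a zero for at most one value of $\beta_1$.

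All the amplitudes are encoded in the convex function
\[
\Lambda(m)=\sum_j(m_j-m)_+,\qquad m\ge0,
\]
where $(\cdot)_+$ is the positive part. By Jensen's formula, $\pi\nu\Lambda(m)$ is the mean of $\ln|a(z)/a(0)|$ over the circle $|z|=e^{-\pi\nu m}$. A rotation of $z$ only shifts the phases $\beta_n$, so
\begin{equation}\label{jensen}
\langle\Lambda(m)\rangle=1+\frac1{\pi\nu}\big\langle\ln|a(z)|\big\rangle,\qquad z=e^{-\pi\nu m}.
\end{equation}

\section{Universal adiabatic regime}
\label{sec:adiabatic}

\subsection{Soliton amplitudes}

Let $\mu\to0$ at fixed $L$ and fixed spectrum. In the expansion of the product~(\ref{product}), each term of $a$ is labelled by the set $E$ of links $(n,n+1)$ on which the second vector component is chosen. Let $\partial E$ be the set of harmonics adjacent to exactly one link of $E$. Then
\[
\frac{a(z)}{a(0)}=\sum_E\omega_E\,z^{|E|}\prod_{n\in\partial E}s_ne^{\pi\nu f_n},
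\]
where the $2^{K-1}$ factors $\omega_E$ are, up to signs, different monomials in $e^{\pm i\beta_n}$. Define
\begin{equation}\label{tropical}
\Lambda_0(m)=\max_E\Big[\sum_{n\in\partial E}f_n-m|E|\Big].
\end{equation}

The triangle inequality gives $\Lambda\le\Lambda_0+K\ln2/\pi\nu$ for all phases. For the opposite bound we use Mahler's inequality~\cite{Mahler}: if a polynomial $P$ has degree at most two in each of $K$ variables, then none of its coefficients exceeds $2^K\exp\langle\ln|P|\rangle$ in modulus, the mean being over the unit torus. This gives
\[
\langle\Lambda\rangle\ge\Lambda_0-\frac1{\pi\nu}\sum_n\ln\frac2{s_n}.
\]
Hence $\langle|\Lambda-\Lambda_0|\rangle=O(\mu)$. Both functions are convex and piecewise linear with integer slopes. Therefore, \textit{for any spectrum, the shares $m_j$ converge in probability to the break points of $\Lambda_0$, counted with the jump of its slope.} The random phases have disappeared, as observed in~\cite{AGMZ}.

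The error is $O(\mu K)$ when all $\nu f_n\gtrsim1$. For a spectrum of unit width, the adiabatic condition is thus $\mu L\ll1$. This agrees with the criterion $p\ll\Delta k^2$ of~\cite{AGMZ}, taken at the intensity $\mathcal N\sim\Delta k$ where the nonlinear frequency shift of one harmonic reaches $\Delta k^2$.

For a single-humped spectrum, the maximum~(\ref{tropical}) is easily found. Let $f_{(1)}\ge f_{(2)}\ge\dots$ be the $f_n$ in decreasing order. If $|\partial E|=2r$, then $|E|\ge r$, and the sum over $\partial E$ is at most $f_{(1)}+\dots+f_{(2r)}$. The $2r$ strongest harmonics are adjacent, so both bounds are attained by linking them in pairs. We conclude that
\begin{equation}\label{pairs}
m_j\to f_{(2j-1)}+f_{(2j)},\qquad 2j\le K,
\end{equation}
and that no other soliton keeps a finite share.

For a smooth spectrum, put $f_n\simeq\Delta k\,S(k_n)$ with $\int S\,dk=1$, and $y=m/\Delta k$, so that $\chi=\pi y\mathcal N/\sqrt2$. Letting $L\to\infty$ in Eq.~(\ref{pairs}), we get
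\begin{equation}\label{adlaw}
\Lambda_0=\int\Big(S(k)-\frac y2\Big)_+dk.
\end{equation}
The amplitudes are cut off at $\chi_{\max}=\sqrt2\,\pi\mathcal N\max S$. Equation~(\ref{kurt}) gives $\kappa_4\simeq(4\pi^2/3)\,\mathcal N\int S^3dk$.

We can compare these formulas with the simulations reported in~\cite{AGMZ}. The comparison is only indicative, since those runs had constant pumping and stopped at $\mathcal N=1$. For their Gaussian spectrum $S=\sqrt{2/\pi}\,e^{-2k^2}$, we find $\chi_{\max}=2\sqrt\pi\approx3.54$ and $\kappa_4=8\pi/3\sqrt3\approx4.84$, against the reported $3.5$ and $4.9$. For their nearly flat spectrum on $|k|<1$, Eq.~(\ref{pairs}) gives almost identical solitons with density $1/2\pi\approx0.16$, which is the reported value.

\subsection{Soliton velocities}

Consider a single-humped spectrum with its maximum at $k_{n_*}$, and a soliton with $f_{(2j-1)}>f_{(2j)}$. The limit of $m_j$ then differs from the other limiting shares, and that of $m_j/2$ differs from every $f_n$. We show that
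\begin{equation}\label{advel}
V_j\to2k_{n_*}+\Delta k\sum_n\mathrm{sgn}(n-n_*)\min\Big(1,\frac{2f_n}{m_j}\Big).
\end{equation}

First, $\Delta_j$ stays bounded while $\eta_j=L\nu m_j/2\to\infty$. In Eq.~(\ref{shift}), the images of $\zeta_j$ cancel. The images of any other zero, ordered by distance, form an alternating series bounded by $\ln[(\eta_j+\eta_l)/|\eta_j-\eta_l|]$. For the same reason, the periodized kernel of the integral is at most $1/\pi\eta_j$. Since $\int_0^L|\ln|a||\,d\xi\le\pi\nu L$ by Jensen's formula, the integral is at most $2/m_j$.

To find $b(\zeta_j)$, introduce the matrices
\[
\mathbf W_n=\begin{pmatrix}c_nz_j^{-1/2}&s_ne^{i\beta_n}\\-s_ne^{-i\beta_n}&c_nz_j^{1/2}\end{pmatrix}.
\]
At a zero of $a$, Eq.~(\ref{product}) takes the form
\[
\mathbf W_{n_*}\cdots\mathbf W_K\mathbf e_1=D\,\mathbf W_{n_*-1}^{-1}\cdots\mathbf W_1^{-1}\mathbf e_2,
\]
with $|D|=e^{(k_1+k_K)\eta_j/2}|b(\zeta_j)|$.

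If $f_n<m_j/2$, the first diagonal entry of $\mathbf W_n$ has the large modulus $e^{\pi\nu(m_j/2-f_n)}$, and the other entries are at most one. On either side of the equation these matrices act first. Each keeps the initial component dominant and multiplies it in modulus by this large factor, up to $1+o(1)$. If $f_n>m_j/2$, the diagonal entries vanish in the limit, and $\mathbf W_n$ preserves norms up to $1+o(1)$. Comparing the norms of the two sides, we get
\[
\ln|D|=\pi\nu\sum_n\mathrm{sgn}(n-n_*)\Big(\frac{m_j}2-f_n\Big)_++o(1).
\]
Substitution into Eq.~(\ref{velocity}) gives Eq.~(\ref{advel}).

For a spectrum symmetric about $k_{n_*}$, the sum in Eq.~(\ref{advel}) vanishes, and the limit is an exact bound state. For a skewed spectrum it need not be. The shares $f=(0.4,0.3,0.2,0.1)$, for instance, give two solitons with $V_j-2k_1=\frac{12}7\Delta k$ and $\frac83\Delta k$. For a smooth spectrum, let $k_\pm(y)$ be the ends of the interval where $2S>y$. Equation~(\ref{advel}) becomes
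\[
V(y)=\frac1y\int_0^y[k_+(y')+k_-(y')]\,dy'.
\]
All velocities coincide if and only if $k_++k_-$ is constant, that is, if the spectrum is mirror symmetric.

\section{Deviations from the universal adiabatic regime}
\label{sec:wide}

\subsection{Share of solitons}

At a finite rate, part of the wave action stays in the background. The mean share of the solitons is $\langle\Lambda(0)\rangle$, and it can be found exactly.

For a vector $\mathbf v$, put $u=(|v_1|^2-|v_2|^2)/|\mathbf v|^2$. Multiplication by $\mathbf R_n$ changes $u$ into
\begin{equation}\label{step}
u'=(c_n^2-s_n^2)\,u+2c_ns_n\sqrt{1-u^2}\cos\beta,
\end{equation}
with a uniform angle $\beta$. By the addition theorem, this multiplies the mean of the Legendre polynomial $P_l(u)$ by $P_l(2c_n^2-1)$. For $z=1$ the product~(\ref{product}) is unitary, and $|a|^2=(1+u)/2$. The Legendre series of the logarithm then gives
\begin{gather}
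\Big\langle\ln\frac{1\pm u}2\Big\rangle=-1-\sum_{l\ge1}(\mp1)^l\frac{2l+1}{l(l+1)}\,\Pi_l,\label{legendre}\\
\Pi_l=\prod_nP_l(2c_n^2-1).\nonumber
\end{gather}

Laplace's integral for $P_l$ and the inequality $(1-x)^{l/2}\le(1+lx/2)^{-1}$ yield $|P_l(\cos\theta)|\le(1+\frac l2\sin^2\theta)^{-1/2}$. Therefore
\begin{equation}\label{decay}
|\Pi_l|\le\Big(1+2l\sum_nc_n^2s_n^2\Big)^{-1/2},
\end{equation}
and the series converges absolutely. Termwise averaging is justified by inserting factors $e^{-sl(l+1)}$: the smoothed logarithm plus $s$ decreases to the logarithm as $s\to0$. For any $\mu$, $L$ and spectrum, we obtain
\begin{equation}\label{share}
\Big\langle\sum_jm_j\Big\rangle=1-\frac\mu\pi\Big[1+\sum_{l\ge1}(-1)^l\frac{2l+1}{l(l+1)}\Pi_l\Big].
\end{equation}

In a wide basin, $\max f_n\to0$ at fixed $\mu$. Then $\Pi_l\to e^{-\pi l(l+1)/\mu}$, and Eq.~(\ref{decay}) lets us pass to the limit under the sum. Jacobi's identity
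\[
\sum_{l\ge0}(-1)^l(2l+1)e^{-l(l+1)s}=\prod_{r\ge1}(1-e^{-2rs})^3
\]
brings the result to the form
\begin{equation}\label{eta}
\Big\langle\sum_jm_j\Big\rangle\to\frac\mu\pi\int_0^{\pi/\mu}\prod_{r\ge1}(1-e^{-2rs})^3\,ds.
\end{equation}
\textit{This function does not depend on the noise spectrum.} For slow pumping it equals $1-\mu/\pi$ up to exponentially small terms. For fast pumping it falls off as $e^{-\pi\mu/4}$, up to a power of $\mu$. Solitons thus dominate the wave action for $\mu\lesssim1$, far outside the adiabatic region $\mu L\ll1$.

\subsection{Distribution of amplitudes}

Let the spectrum $S(k)$ be smooth and positive on a fixed closed interval, and zero outside it. In Appendix~\ref{app:wide} we prove that, for fixed $y=m/\Delta k>0$ and $1/L\ll\mu\ll1$,
\begin{equation}\label{planck}
\langle\Lambda\rangle=\int\frac{y\,dk}{e^{y/S(k)}-1}+O\Big(\mu+\frac1{\mu L}\Big).
\end{equation}
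The mean number of solitons per unit length above the level $y$ is $-\partial_y\langle\Lambda\rangle/2\pi$. By convexity, it converges together with $\langle\Lambda\rangle$.

The second derivative of the integrand in Eq.~(\ref{planck}) is the density of states known for a white-noise potential~\cite{KM}. A soliton distribution for slow ramps in an infinite system was also derived in~\cite{KCB} from the maximum-entropy ansatz. Here the law follows from the equation of motion, with an error bound that gives its range of validity.

Equations~(\ref{adlaw}) and~(\ref{planck}) show that slow pumping has two different limits, depending on whether $\mu L$ is small or large. In the second one, the cutoff at $\chi_{\max}$ is replaced by a tail with the exponent $-2\chi/\chi_{\max}$. The third moment $\sum m_j^3=6\int m\Lambda\,dm$, which sets $\kappa_4$ through Eq.~(\ref{kurt}), is larger for the limiting law~(\ref{planck}) than for~(\ref{adlaw}) by the factor
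\[
3\sum_{r\ge1}r^{-3}\approx3.6,
\]
whatever the spectrum. This agrees qualitatively with the wider amplitude distribution and the more frequent large waves seen in~\cite{AGMZ} outside the adiabatic regime.

\section{Conclusions and discussions}
\label{sec:concl}

We have solved the growth of integrable turbulence under the pumping $p=\mu\mathcal N$. The grown-up wavefield is given by Eq.~(\ref{resolution}), and for small noise its solitons are the zeros of the polynomial~(\ref{product}). The adiabatic regime corresponds to the dominance of the largest terms of this polynomial. It leads to the pairing rule~(\ref{pairs}) and the velocities~(\ref{advel}). In wide basins, the random phases matter, and they lead to the laws~(\ref{eta}) and~(\ref{planck}).

These results have the following limits. They are proved for the pumping~(\ref{pumped}), and not for a constant coefficient. The numbers in Section~\ref{sec:adiabatic} suggest that the adiabatic limit does not depend on this choice, but we have not proved it. The limit $\mathcal N\to\infty$ is taken first, and the remainder in Eq.~(\ref{resolution}) is not claimed to be uniform in $L$, $\mu$ or $A_0$. We therefore do not describe the states of intermediate intensity. Finally, in the crossover $\mu L\sim1$, the polynomial determines every soliton and Eq.~(\ref{share}) gives their mean total share, but we have no closed form for the distribution of amplitudes.

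\appendix

\section{Direct scattering problem}
\label{app:direct}

Put $w=x+\zeta$. For large $|w|$ we substitute $\Phi=(I+\mathbf G_1/\lambda+\mathbf G_2/\lambda^2)\mathbf Y$ into Eq.~(\ref{laxx}), where
\[
\mathbf G_1=\frac{\sigma_3\mathbf Q}{2i}+\gamma\sigma_3,\qquad \gamma_x=-\frac i4(|\psi|^2-\mathcal N).
\]
The off-diagonal matrix $\mathbf G_2$ is fixed by equating $i[\sigma_3,\mathbf G_2]$ to the off-diagonal part of $\mathbf Q\mathbf G_1-\partial_x\mathbf G_1$. Both matrices are periodic in $x$, and
\[
\mathbf Y_x=[-i(\lambda+\nu/w)\sigma_3+O(w^{-2})]\mathbf Y.
\]

The remainder is integrable. The standard Volterra equations~\cite{CL} therefore give $\mathbf g$ and $\mathbf h$, analytic for $\mathrm{Im}\,\zeta>0$ and continuous up to the real axis, with
\begin{equation}\label{asym}
\begin{split}
\mathbf g&=(-w)^{-i\nu}[\mathbf e_1+O(w^{-1})],\\
\mathbf h&=w^{i\nu}[\mathbf e_2+O(w^{-1})].
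\end{split}
\end{equation}
These formulas hold as $x\to-\infty$ and $x\to+\infty$ respectively, and also as $\zeta\to i\infty$. For $\mathrm{Im}\,\zeta>0$, the small component of $\mathbf Y$ is $O(w^{-2})$ relative to the large one, so
\begin{equation}\label{ratios}
\frac{g_2}{g_1}=\frac{\psi^*}{2\sqrt2\,i\lambda}+O(w^{-2}),\quad
\frac{h_1}{h_2}=\frac{\psi}{2\sqrt2\,i\lambda}+O(w^{-2}).
\end{equation}

Equation~(\ref{laxx}) gives $\partial_x|\mathbf g|^2=-4\,\mathrm{Im}\lambda\,|g_2|^2$ and $\partial_x|\mathbf h|^2=4\,\mathrm{Im}\lambda\,|h_1|^2$. Hence, for all $x$ and $t$,
\begin{equation}\label{bound}
|\mathbf g|\le1,\qquad|\mathbf h|\le1,\qquad\mathrm{Im}\,\zeta\ge0.
\end{equation}
It follows that $a=\det(\mathbf g,\mathbf h)$ obeys $|a|\le1$, and Eq.~(\ref{asym}) gives $a\to e^{-\pi\nu}$ as $\zeta\to i\infty$. Shifting $x$ by $L$ is the same as shifting $\zeta$ by $L$, so $a$ and $b$ are periodic.

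Let $\mathbf V$ be the matrix in Eq.~(\ref{laxt}), and let $\mathrm{Im}\,\zeta>0$. By compatibility, $\Phi^-_t-\mathbf V\Phi^-$ solves Eq.~(\ref{laxx}). It decays as $x\to-\infty$, so it is a multiple of $\Phi^-$. By Eq.~(\ref{ratios}), $V_{11}+V_{12}g_2/g_1=-2i\lambda^2+O(w^{-1})$, while $\Theta_t=2\lambda^2$. The first component then shows that the multiple is zero. The same argument applies to $\Phi^+$, and it extends to real $\zeta$ by continuity. Thus $a$ and $b$ are conserved.

At $\tau_0$, both $\psi$ and $\psi^*$ are trigonometric polynomials. We may then integrate Eq.~(\ref{laxx}) along the line of real $w$ for any complex $\zeta$, with coefficients entire in $\zeta$. So $a$, $b$, $\mathbf g$ and $\mathbf h$ are entire at this moment, and Eq.~(\ref{ab}) holds for all $\zeta$. At a zero of $a$ it reads $\Phi^-=b(\zeta_j)\Phi^+$, with $b(\zeta_j)\ne0$. Both sides obey Eq.~(\ref{laxt}), so at all times
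\begin{equation}\label{norming}
\mathbf g(\zeta_j)=b(\zeta_j)\,e^{2i\Theta}\,\mathbf h(\zeta_j).
\end{equation}

\section{Late stage of the pumping}
\label{app:late}

Here we prove Eq.~(\ref{resolution}). We use the a priori bound~(\ref{bound}) in place of the local model problem of~\cite{DZ,BJM}.

Fix $x$, and call a zero $\zeta_l$ \textit{left} if $x+\xi_l\le\sqrt\tau$ and \textit{right} otherwise. For $\mathrm{Im}\,\zeta>0$, define
\begin{align*}
\delta(\zeta)=\lim_{R\to\infty}R^{i\nu}&\exp\Big[\frac1{\pi i}\int_{-R}^{-x}\frac{\ln|a(\xi)|}{\xi-\zeta}d\xi\Big]\\
&\times\prod_{\text{left},\ \xi_l>-R}\frac{\zeta-\zeta_l}{\zeta-\zeta_l^*},
\end{align*}
and $\delta_r=a/\delta$. By Jensen's formula,
\[
\frac1L\int_0^L\ln|a|\,d\xi-\sum_j\ln\frac1{|z_j|}=-\pi\nu.
\]
Averaging the periodic data over a period therefore shows that the limit exists and that $\delta/w^{i\nu}\to1$ as $\zeta\to i\infty$.

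The function $a$ is analytic across the real axis and nonzero at $i\infty$, so it is the product of its Blaschke and outer factors. Our $\delta$ and $\delta_r$ are complementary parts of these factors. Thus both lie between $|a|$ and $1$ in modulus. On the real axis, $|\delta|=|a|$ for $w<0$, and $|\delta|=1$ for $w>0$.

Put $\mathbf F=\mathbf h/\delta$ in the upper half-plane and $\mathbf F=\tilde{\mathbf g}/\delta_r^\sharp$ in the lower one. Choose $0<d<\min\eta_j$. Let the contour $\Sigma$ run from $w=0$ straight to $(-1+i)d$ and then horizontally to $-\infty+id$, and add its image under $w\to-w$. In the two thin regions between $\Sigma$ and the real axis, redefine
\[
\mathbf F=\frac{\mathbf h-b^\sharp e^{-2i\Theta}\mathbf g}{\delta}\ \ \text{(upper)},\quad
\mathbf F=\frac{\tilde{\mathbf g}+b^\sharp e^{-2i\Theta}\tilde{\mathbf h}}{\delta_r^\sharp}\ \ \text{(lower)}.
\]
For real $\zeta$, Eq.~(\ref{ab}) implies
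\[
\mathbf h-b^\sharp e^{-2i\Theta}\mathbf g=a\tilde{\mathbf g},\qquad
\tilde{\mathbf g}+b^\sharp e^{-2i\Theta}\tilde{\mathbf h}=a^\sharp\mathbf h.
\]
Consequently, $\mathbf F$ has no jump on the real axis.

By Eq.~(\ref{bound}), $\mathbf F$ is bounded outside fixed small disks around its poles. Its jump on $\Sigma$ is at most a constant times $|e^{-2i\Theta}|=\exp(\mathrm{Re}\,w\,\mathrm{Im}\,w/2\tau)$. The integral of the jump is therefore $O(\sqrt\tau)$, uniformly in $x$.

The poles of $\mathbf F$ are the left zeros and the conjugates of the right zeros. By Eqs.~(\ref{bound}) and~(\ref{norming}), a pole with $|x+\xi_l|>\sqrt\tau$ has a residue $O(e^{-\eta_l|x+\xi_l|/2\tau})$. The sum of all such residues is exponentially small. Also, $\mathbf F\to\mathbf e_2$ at $i\infty$. By Liouville's theorem, $\mathbf F$ is the sum of $\mathbf e_2$, its pole terms and the Cauchy integral of its jump. At a finite distance from $\Sigma$ and from the discarded poles,
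\begin{equation}\label{cauchy}
\mathbf F=\mathbf e_2+\sum_{|x+\xi_j|\le\sqrt\tau}\frac{\mathbf r_j}{\zeta-\zeta_j}+O(\sqrt\tau).
\end{equation}
Taking the coefficient of $1/\zeta$ in the same representation and using Eq.~(\ref{ratios}), we get
\begin{equation}\label{recover}
\psi=\frac{i}{\sqrt2\,\tau}\sum_{|x+\xi_j|\le\sqrt\tau}(\mathbf r_j)_1+O(\tau^{-1/2}).
\end{equation}
If the sum is empty, this is already Eq.~(\ref{resolution}).

Otherwise, $\mathbf r_j=\mathbf h(\zeta_j)/\delta'(\zeta_j)$, and Eq.~(\ref{norming}) gives
\[
\mathbf F(\zeta_j^*)=\mathbf J(C_j\mathbf r_j)^*,\qquad C_j=b(\zeta_j)e^{2i\Theta}\frac{\delta'(\zeta_j)}{\delta_r(\zeta_j)}.
\]
In the ratio $\delta'/\delta_r$ we may set $x=-\xi_j$, at the cost of a relative error $O(\sqrt\tau)$. Equation~(\ref{cauchy}) becomes
\begin{equation}\label{linear}
\mathbf J(C_j\mathbf r_j)^*+\sum_l\frac{\mathbf r_l}{\zeta_l-\zeta_j^*}=\mathbf e_2+O(\sqrt\tau).
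\end{equation}
Without the error term, this is the usual linear system for a multi-soliton solution. Multiplying it by $\mathbf r_j^\dagger$ and summing over $j$ removes the first term, since $\mathbf r^\dagger\mathbf J\mathbf r^*=0$. The matrix $i/(\zeta_l-\zeta_j^*)$ is positive definite, so the inverse of the system is bounded uniformly in the $C_j$. The error in $\mathbf r_j$ is thus $O(\sqrt\tau)$, which contributes $O(\tau^{-1/2})$ to $\psi$.

For a single zero, put $\Gamma=2i\eta_jC_j$. Solving Eq.~(\ref{linear}), we find
\[
\psi=-\frac{\sqrt2\,\eta_j}{\tau}\,\frac{\Gamma^*}{1+|\Gamma|^2}+O(\tau^{-1/2}).
\]
The definition of $\delta$ gives $\ln|2\eta_j\delta'/\delta_r|=\Delta_j$, so that
\[
\ln|\Gamma|=-\frac{\eta_j(x+\xi_j)}{2\tau}+\ln|b(\zeta_j)|+\Delta_j.
\]
This is a soliton with $\chi_j=\eta_j/(\sqrt2\,\tau)$, which proves Eqs.~(\ref{resolution})--(\ref{shift}).

\section{Scattering data of small noise}
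\label{app:noise}

At $\tau_0$, we take $X=w/\sqrt{\tau_0}$ real and $\zeta$ in a bounded set. Put $\nu_n=\nu f_n$ and $X_n=-2k_n\sqrt{\tau_0}$. The function $\Psi=e^{i\Theta\sigma_3}\Phi$ obeys $\Psi_X=\mathbf B\Psi$, where $\mathbf B=\sum_n\mathbf B_n$,
\[
\mathbf B_n=\sqrt{\frac{\nu_n}2}\begin{pmatrix}0&e^{i\alpha_n}\\-e^{-i\alpha_n}&0\end{pmatrix},
\]
and $\alpha_n=(X-X_n)^2/4+\phi_n-k_n^2\tau_0-k_n\zeta$. As $A_0\to0$, the points $X_n$ move apart.

Consider first the intervals where $\rho=\min|X-X_n|$ exceeds a large fixed $R$. Set
\[
\Psi=(I+\mathbf G)\mathbf Y,\qquad \mathbf G=\sum_n\frac{2\sigma_3\mathbf B_n}{i(X-X_n)}.
\]
Since $\mathbf G_X=\mathbf B+O(\rho^{-2})$, we have $\mathbf Y_X=[\mathbf B\mathbf G+O(\rho^{-2})]\mathbf Y$. The matrix $\mathbf B\mathbf G$ is diagonal. It equals $-i\sigma_3\Omega_X$, with $\Omega=\sum\nu_n\ln|X-X_n|$, plus cross terms proportional to $e^{\pm i(X_n-X_l)X/2}/(X-X_n)$. The cross terms integrate to $O(R^{-1}\tau_0^{-1/2})$. Hence $e^{i\Omega\sigma_3}\Psi$ is constant on each such interval, up to a relative error $O(1/R)$.

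On $|X-X_n|\le R$, the terms $\mathbf B_l$ with $l\ne n$ oscillate with frequencies of order $\sqrt{\tau_0}$. One integration by parts shows that they drop out as $\tau_0\to\infty$. What remains is the Landau--Zener problem, solved in parabolic cylinder functions~\cite{Zener}. Its solutions $|X-X_n|^{-i\nu_n\sigma_3}$ on the two sides are connected by
\[
\mathbf T_n=e^{-ik_n\zeta\sigma_3/2}\,\mathbf R_n\,e^{ik_n\zeta\sigma_3/2},
\]
where $\mathbf R_n$ is the matrix~(\ref{rot}), and $\beta_n-\phi_n+k_n^2\tau_0$ depends only on $\nu_n$.

The other terms of $\Omega$ are constant across this interval up to $o(1)$, so they only shift $\beta_n$. The same is true of the passage from $|X|^{-i\nu\sigma_3}$ to $|w|^{-i\nu\sigma_3}$ at both infinities. As $X$ increases, the resonances are met in the order $K,\dots,1$. Letting $\tau_0\to\infty$ and then $R\to\infty$, we obtain $(a,b)^{\rm T}=\mathbf T_1\cdots\mathbf T_K\mathbf e_1+o(1)$, which is Eq.~(\ref{product}).

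\section{Slow pumping in a wide basin}
\label{app:wide}

Put $\varepsilon=\pi\nu\Delta k=\pi^2/\mu L$ and $z=e^{-\varepsilon y}$. Let $\mathbf v_n=\mathbf R_n\mathbf Z\cdots\mathbf R_K\mathbf e_1$, and let $u_n$ be the corresponding value of $u$.

Up to $O(\varepsilon^2)$, the matrix $\mathbf Z$ changes $\ln|\mathbf v|^2$ by $-\varepsilon y(1-u)$ and changes $u$ by $\varepsilon y(1-u^2)$. The matrix $\mathbf R_n$ preserves $|\mathbf v|$ and acts by Eq.~(\ref{step}), with $s_n^2=2\varepsilon S(k_n)+O(\varepsilon^2)$. The mean increment of a smooth function $\varphi(u)$ in one step is therefore $\varepsilon\mathcal D\varphi+O(\varepsilon^2)$, where
\[
\mathcal D=2S\,\partial_u(1-u^2)\partial_u+y(1-u^2)\partial_u.
\]
The stationary density of $\mathcal D$ is proportional to $e^{yu/2S}$, and its mean is $\bar u=\coth(y/2S)-2S/y$.

The equation $\mathcal D\varphi=u-\bar u$ has the solution
\[
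\varphi_u=\frac{e^{-yu/2S}}{2S(1-u^2)}\int_{-1}^u(u'-\bar u)\,e^{yu'/2S}du',
\]
which is smooth in $u\in[-1,1]$ and in $k$. Summing the mean increments of $\varphi(u_n,k_n)$ over the $K=O(L)$ steps gives
\[
\varepsilon\sum_n[\langle u_n\rangle-\bar u(k_n)]=O(1+K\varepsilon^2).
\]
It follows that
\begin{equation}\label{norm}
\frac{\langle\ln|\mathbf v_1|\rangle}{\pi\nu}=-\frac y2\int(1-\bar u)\,dk+O(\mu+\varepsilon).
\end{equation}

It remains to show that $\langle\ln|a|\rangle=\langle\ln|\mathbf v_1|\rangle+O(1)$. The upper bound is immediate, since $a$ is a component of $\mathbf v_1$. For the lower bound, choose $n_0$ with $1\le\nu_1+\dots+\nu_{n_0}\le2$, so that $n_0\varepsilon=O(1)$. Write $a=A_1v^{(1)}+A_2v^{(2)}$. Here $(A_1,A_2)$ is the first row of $\mathbf R_1\mathbf Z\cdots\mathbf R_{n_0}\mathbf Z$, and $v^{(i)}$ are the components of the independent vector $\mathbf v_{n_0+1}$.

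A common shift of $\beta_1,\dots,\beta_{n_0}$ rotates $A_2$ and leaves $A_1$ unchanged. Averaging over this shift, we get
\[
\langle\ln|a|\rangle=\big\langle\max_i\ln|A_iv^{(i)}|\big\rangle
\ge\big\langle\max_i\big[\ln|v^{(i)}|+\langle\ln|A_i|\rangle\big]\big\rangle.
\]
By Jensen's formula, $\langle\ln|A_1|\rangle\ge\ln(c_1\cdots c_{n_0})\ge-2\pi$.

The function $H(s)=\langle\ln|A_2|\rangle$ at $z=e^s$ is convex, being the mean of the log-modulus of a polynomial over a circle. It satisfies $H(s)\le n_0s$ for $s>0$. Its value $H(0)$ is bounded below uniformly, by Eqs.~(\ref{legendre}) and~(\ref{decay}) applied to the first $n_0$ harmonics. Hence $H(-\varepsilon y)\ge2H(0)-n_0\varepsilon y$ is bounded below as well. Since $|\mathbf v_{n_0+1}|\ge|\mathbf v_1|$, the lower bound follows.

Equations~(\ref{jensen}) and~(\ref{norm}), together with $\int S\,dk=1$, now give
\[
\langle\Lambda\rangle=\frac y2\int\Big(\coth\frac y{2S}-1\Big)dk+O(\mu+\varepsilon),
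\]
which is Eq.~(\ref{planck}).

\begin{thebibliography}{99}
\bibitem{zakharov2009} V.~E. Zakharov, Stud. Appl. Math. \textbf{122}, 219 (2009).
\bibitem{review} P.~Suret, S.~Randoux, A.~Gelash, D.~Agafontsev, B.~Doyon, and G.~El, Phys. Rev. E \textbf{109}, 061001 (2024).
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{AZ} D.~S. Agafontsev and V.~E. Zakharov, Low Temp. Phys. \textbf{46}, 786 (2020).
\bibitem{AGMZ} D.~S. Agafontsev, A.~A. Gelash, R.~I. Mullyadzhanov, and V.~E. Zakharov, Chaos Solitons Fractals \textbf{166}, 112951 (2023); arXiv:2211.06853.
\bibitem{Fache} L.~Fache, F.~Copie, P.~Suret, and S.~Randoux, arXiv:2503.13030.
\bibitem{KCB} R.~Koch, J.-S. Caux, and A.~Bastianello, J. Phys. A \textbf{55}, 134001 (2022).
\bibitem{Talanov} V.~I. Talanov, JETP Lett. \textbf{11}, 199 (1970).
\bibitem{BZM} S.~P. Burtsev, V.~E. Zakharov, and A.~V. Mikhailov, Theor. Math. Phys. \textbf{70}, 227 (1987).
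\bibitem{BV} V.~Banica and L.~Vega, Ann. PDE \textbf{6}, 6 (2020); arXiv:1807.06948.
\bibitem{Tsai} Y.-J. Tsai, \textit{SU(2) nonlinear Fourier transform}, Ph.D. thesis, UCLA (2005).
\bibitem{AMT} M.~Alexis, G.~Mnatsakanyan, and C.~Thiele, Rev. Mat. Complut. \textbf{37}, 655 (2024).
\bibitem{DZ} P.~Deift and X.~Zhou, Ann. Math. \textbf{137}, 295 (1993).
\bibitem{BJM} M.~Borghese, R.~Jenkins, and K.~D. T.-R. McLaughlin, Ann. Inst. H. Poincar\'e C \textbf{35}, 887 (2018).
\bibitem{Mahler} K.~Mahler, J. London Math. Soc. \textbf{37}, 341 (1962).
\bibitem{KM} P.~Kazakopoulos and A.~L. Moustakas, Phys. Rev. E \textbf{78}, 016603 (2008); arXiv:0706.3129.
\bibitem{CL} E.~A. Coddington and N.~Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~3.
\bibitem{Zener} C.~Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\end{thebibliography}

\end{document}
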